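\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\set}[2]{\left\{{#1}\mid{#2}\right\}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\supp}{\mathrm{supp}\,}

\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}

\title{Middle-dimensional squeezing by a lift and a shear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Consider $\R^{2n}$ with coordinates $(q_1,p_1,\dots,q_n,p_n)$, the symplectic form
\[
\Omega = \sum_{j=1}^n dp_j\wedge dq_j,
\]
and the complex structure $J$ for which the $q_j+ip_j$ are complex coordinates. Write $B^{2n}(R)$ for the open ball of radius $R$ centered at the origin. The \emph{shadow} of a set on a complex subspace $V$ is its image under the orthogonal projector $P$ onto $V$. By Gromov's non-squeezing theorem \cite{gro85}, the shadow of a symplectic image of $B^{2n}(R)$ on a complex line has area at least $\pi R^2$.

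A.\ Abbondandolo and R.\ Matveyev \cite{am11,am13} studied the corresponding inequality for a subspace $V$ of real dimension $2k$, namely
\begin{equation}
\label{middle}
\vol_{2k}\bigl(P\phi(B^{2n}(R))\bigr) \geq \omega_{2k}R^{2k},
\end{equation}
where $\phi$ is a symplectic embedding and $\omega_{2k}$ is the volume of $B^{2k}(1)$. They showed that linear maps satisfy it:

\begin{thm}
Let $V\subset\R^{2n}$ be a complex subspace of real dimension $2k$, $1\leq k\leq n$, with orthogonal projector $P$. Every linear symplectic automorphism $\Phi$ of $\R^{2n}$ satisfies
\[
\vol_{2k}\bigl(P\Phi(B^{2n}(R))\bigr) \geq \omega_{2k}R^{2k},
\]
with equality exactly when $\Phi^*V$ is a complex subspace.
\end{thm}

Here $\Phi^*$ is the Euclidean adjoint of $\Phi$. They also showed that for nonlinear maps there is no positive lower bound in any middle dimension:

\begin{thm}
Let $V\subset\R^{2n}$ be a complex subspace of real dimension $2k$, $2\leq k\leq n-1$, with orthogonal projector $P$. Given $\epsilon>0$, one can find a smooth symplectic embedding $\phi:B^{2n}(1)\to\R^{2n}$ with
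\[
\vol_{2k}\bigl(P\phi(B^{2n}(1))\bigr)<\epsilon.
\]
\end{thm}

Their proof of Theorem 2, which is the only one we know of in the literature, rests on two constructions of L.\ Guth \cite{gut08} involving a punctured torus $\Sigma$. The first embeds $B^4(R)$ into $\Sigma\times\R^2$, by deforming an embedding into $\T^2\times\R^2$ due to Polterovich until it misses the puncture. The second embeds $B^2(R)\times\Sigma$ into $\R^4$: one immerses $\Sigma$ into the plane, corrects the area form by Moser's theorem, and removes the double points by a Hamiltonian flow. Both produce immersions, whose injectivity must then be proved. The same is true of the multiple folding by which R.\ Hind \cite{hin15} later obtained embeddings of Guth's type without using $\Sigma$.

The purpose of this note is to give a direct proof of Theorem 2. The essential case is $n=3$, $k=2$, and there our map is the composition of the time-one maps of the two Hamiltonians
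\[
-q_1f(q_2,p_2)-q_3\,g(q_2,p_2) \qquad\mbox{and}\qquad -\frac{1}{N}\,\sigma(p_1)\,\sigma(p_3)\,p_2,
\]
where $f$ and $g$ are cut-off functions and $\sigma$ is a smooth staircase. It is a diffeomorphism of the whole space, so there is no injectivity to check. No auxiliary surface, embedding theorem or Moser argument is needed. From symplectic geometry we use only that Hamiltonian flows preserve $\Omega$, and hence volume.

The first map comes from the lifting construction of F.\ Schlenk \cite[Section 3]{sch03}. He cuts a rectangle into $N$ thin slabs and raises them to different heights $p_3$ by a Hamiltonian of the form $-q_3g$, in order to make two-dimensional \emph{sections} small. We take from him the slabs, this Hamiltonian, and the way of counting the margins of the slabs. To make the \emph{shadow} small, one would like to slide the slabs over one another, but this drags along the walls which join the different heights. What we add is the term $-q_1f$, which takes the bulk of each slab away from these walls in the direction $p_1$, and a shear which then stacks the slabs and leaves the shadow of the walls in place. Lifting in order to make room for an overlap is the principle of symplectic folding \cite{lm95}, and the plane $(q_1,p_1)$ has the role of the ``catalyst'' in \cite{gut08}.

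The proof of Theorem 2 occupies Section 2, which can be read on its own. For completeness, Section 1 contains a short proof of Theorem 1. It is a streamlining rather than a new idea: the determinant bound proved there is the matrix form of the Wirtinger inequality, which \cite{am11} quotes from \cite{fed69}. A different proof of Theorem 1, by Williamson's normal form and Schur complements, is given in \cite{dgp19}. We do not discuss the question, raised in \cite{am11}, of whether (\ref{middle}) holds near linear maps. It has been answered affirmatively by Abbondandolo and Benedetti \cite{ab23}.

\section{Linear non-squeezing}

For a linear map between Euclidean spaces of equal dimension, $|\det|$ is computed in orthonormal bases, and is the product of the singular values. We recall that a linear symplectic automorphism $\Phi$ satisfies $\Phi J\Phi^*=J$.

\setcounter{thm}{0}

\begin{thm}
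Let $V\subset\R^{2n}$ be a complex subspace of real dimension $2k$, $1\leq k\leq n$, with orthogonal projector $P$. Every linear symplectic automorphism $\Phi$ of $\R^{2n}$ satisfies
\[
\vol_{2k}\bigl(P\Phi(B^{2n}(R))\bigr) \geq \omega_{2k}R^{2k},
\]
with equality exactly when $\Phi^*V$ is a complex subspace.
\end{thm}

\begin{proof}
Let $\Pi$ be the orthogonal projector onto $W:=\Phi^*V$. The map $L:=P\Phi|_W:W\to V$ has adjoint $L^*=\Phi^*|_V$. Since $\ker P\Phi=W^{\perp}$, we have $P\Phi=L\Pi$. So the shadow is $L(B^{2n}(R)\cap W)$, and its volume is $|\det L|\,\omega_{2k}R^{2k}$.

Set $T:=\Pi J|_W:W\to W$. As $V$ is complex,
\[
J|_V = PJ|_V = P\Phi J\Phi^*|_V = LTL^*,
\]
and therefore $|\det L|^2\,|\det T|=1$. The map $T$ does not increase lengths, so $|\det T|\leq 1$, that is, $|\det L|\geq 1$. Equality means that $T$ is an isometry, or that $|\Pi Jw|=|Jw|$ for all $w\in W$. This says precisely that $JW\subset W$.
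\end{proof}

\section{Nonlinear squeezing}

We write Hamilton's equations as $\dot q=\partial H/\partial p$, $\dot p=-\partial H/\partial q$. We work first in $\R^6$, where we abbreviate $z=(q_2,p_2)$ and let $P_0:\R^6\to\R^4$ be the map which forgets $(q_3,p_3)$.

Let $I:=[0,1]$, fix a positive integer $N$, and cut the square $I^2$ of the $z$-plane into the slabs
\[
S_j:=\Bigl[\frac{j}{N},\frac{j+1}{N}\Bigr]\times I, \qquad j=0,\dots,N-1.
\]
Pick a closed rectangle $C_0$ in the interior of $S_0$ with $\area(S_0\setminus C_0)\leq 1/N^2$, and let $C_j:=C_0+(j/N,0)$ be its translate in $S_j$. Choose smooth functions on the plane, first $f$ and then $g$, both supported in the union of the interiors of the slabs, such that for every $j$
\[
f=2 \ \mbox{ on } C_j, \qquad g=2j \ \mbox{ on a neighborhood of } S_j\cap\supp f.
\]

\begin{lem}
\label{lift}
The time-one map $\alpha$ of $H:=-q_1f(z)-q_3g(z)$ is a symplectic diffeomorphism of $\R^6$, and the coordinates of every point of $\alpha(I^6)$ satisfy
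\begin{equation}
\label{lifted}
q_1\in I, \qquad z\in I^2, \qquad p_1\in f(z)+I, \qquad p_3\in g(z)+I.
\end{equation}
\end{lem}

\begin{proof}
Along an orbit, $q_1$ and $q_3$ are constant, $\dot p_1=f(z)$, $\dot p_3=g(z)$, and $z$ follows the planar Hamiltonian flow of $-q_1f-q_3g$. This planar flow is supported in $I^2$, so it is complete and preserves $I^2$. At each point one of $df$, $dg$ vanishes, so the Poisson bracket $\{f,g\}$ is zero, and $f(z)$ and $g(z)$ are constant along the orbit. Hence the flow of $H$ is complete, and in unit time it adds $f(z)$ to $p_1$ and $g(z)$ to $p_3$.
\end{proof}

Let $\sigma:\R\to\R$ be a smooth function which equals $j$ on $[2j,2j+1]$ for every integer $j$. The Hamiltonian $K:=-\sigma(p_1)p_2/N$ on $\R^4$ has the volume preserving flow
\[
\tau_t(q_1,p_1,q_2,p_2)=\Bigl(q_1-\frac{t}{N}\,\sigma'(p_1)p_2,\; p_1,\; q_2-\frac{t}{N}\,\sigma(p_1),\; p_2\Bigr).
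\]
Where $p_1\in[0,1]$, the map $\tau_t$ is the identity. Where $p_1\in[2,3]$, it is the translation by $-t/N$ in the direction $q_2$. The time-one map of $\sigma(p_3)K$ on $\R^6$ is the shear
\[
\beta(y,q_3,p_3):=\bigl(\tau_{\sigma(p_3)}(y),\; q_3+\sigma'(p_3)K(y),\; p_3\bigr), \qquad y\in\R^4.
\]

\begin{lem}
\label{shear}
If $x\in\R^6$ satisfies (\ref{lifted}) with $z\in S_j$, then $P_0\beta(x)=\tau_j(P_0x)$.
\end{lem}

\begin{proof}
We have $P_0\beta(x)=\tau_{\sigma(p_3)}(P_0x)$. If $f(z)\neq 0$, then $g(z)=2j$, so $p_3\in[2j,2j+1]$ and $\sigma(p_3)=j$. If $f(z)=0$, then $p_1\in[0,1]$, so every $\tau_t$ fixes $P_0x$.
\end{proof}

It remains to add up volumes.

\begin{thm}
Let $V\subset\R^{2n}$ be a complex subspace of real dimension $2k$, $2\leq k\leq n-1$, with orthogonal projector $P$. Given $\epsilon>0$, one can find a smooth symplectic embedding $\phi:B^{2n}(1)\to\R^{2n}$ with
\[
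\vol_{2k}\bigl(P\phi(B^{2n}(1))\bigr)<\epsilon.
\]
\end{thm}

\begin{proof}
Let $\psi:=\beta\circ\alpha$. For a Borel set $A\subset I^2$, put
\[
\widehat A:=\set{(q_1,p_1,z)\in\R^4}{q_1\in I,\ z\in A,\ p_1\in f(z)+I}.
\]
By Fubini's theorem, $\vol_4(\widehat A)=\area(A)$. Since $\widehat C_j=I\times[2,3]\times C_j$, we have $\tau_j(\widehat C_j)=\widehat C_0$ for every $j$. Lemmata \ref{lift} and \ref{shear} now give
\begin{equation}
\label{inclusion}
P_0\psi(I^6)\ \subset\ \bigcup_{j=0}^{N-1}\tau_j(\widehat S_j)\ =\ \widehat C_0\,\cup\,\bigcup_{j=0}^{N-1}\tau_j\bigl(\widehat S_j\setminus\widehat C_j\bigr).
\end{equation}
The maps $\tau_j$ preserve volume, so
\begin{equation}
\label{bound}
\vol_4\bigl(P_0\psi(I^6)\bigr)\ \leq\ \area(C_0)+N\,\area(S_0\setminus C_0)\ \leq\ \frac{2}{N}.
\end{equation}

After a unitary change of coordinates, $V$ is the space of the first $2k$ coordinates of $\R^{2n}$. Because $2\leq k\leq n-1$, we can form the symplectic diffeomorphism
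\[
\Psi:=\mathrm{id}_{\R^{2k-4}}\times\psi\times\mathrm{id}_{\R^{2n-2k-2}},
\]
for which $P\Psi(I^{2n})=I^{2k-4}\times P_0\psi(I^6)$. Let $c$ be the center of the cube $I^{2n}$. The map $\phi(x):=2\Psi(c+x/2)$ is a symplectic diffeomorphism of $\R^{2n}$ which sends $B^{2n}(1)$ into $2\Psi(I^{2n})$. By (\ref{bound}),
\[
\vol_{2k}\bigl(P\phi(B^{2n}(1))\bigr)\leq\frac{2^{2k+1}}{N},
\]
and it suffices to take $N>2^{2k+1}/\epsilon$.
\end{proof}

\section{Remarks on the construction}

Each of the two restrictions on $k$ pays for one term of $H$. The term $-q_3g$ separates the slabs in a direction which the projection forgets, and this requires $k\leq n-1$. The term $-q_1f$ needs a second pair of conjugate coordinates, and the time $\sigma(p_3)$ for which $\beta$ runs the flow $\tau_t$ must act on a space containing both this pair and $z$. Our volume count takes place in that space, and this is why we need $k\geq 2$. For $k=1$ and $k=n$ the conclusion is false, by the theorems of Gromov and Liouville.

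\medskip

The proof also applies to unbounded cylinders. No bound on $q_3$ was used in Lemma \ref{lift}, so (\ref{inclusion}) remains true with $I^4\times\R\times I$ in place of $I^6$. As in \cite{sch03}, the whole plane embeds symplectically into the strip $\R\times I$ by
\[
(q,p)\mapsto\bigl(q/u'(p),\,u(p)\bigr),
\]
where $u$ is a diffeomorphism of $\R$ onto the interior of $I$. Applying this map in the variables $(q_{k+1},p_{k+1})$ before $\Psi$, and then translating and rescaling, we obtain the following statement. If $2\leq k\leq n-1$, then for every bounded set $A\subset V$ and every $\epsilon>0$ there is a symplectic embedding $\phi:\R^{2n}\to\R^{2n}$ such that the shadow of $\phi(A\times V^{\perp})$ lies in a compact set of volume less than $\epsilon$. For the extension of Guth's embeddings to unbounded domains, see \cite{pv15}.

\medskip

Our argument makes the volume of the shadow small, which is all that Theorem 2 asks for. It does not place the shadow in a prescribed polydisk, and so it does not reprove the polydisk embedding theorem of \cite{gut08}.

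\begin{thebibliography}{DGP19}

\bibitem[AB23]{ab23}
A.~Abbondandolo and G.~Benedetti, \emph{On the local systolic optimality of Zoll contact forms}, Geom. Funct. Anal. \textbf{33} (2023), 299--363.

\bibitem[AM11]{am11}
A.~Abbondandolo and S.~Matveyev, \emph{Middle-dimensional squeezing and non-squeezing behavior of symplectomorphisms}, {\tt arXiv:1105.2931}, 2011.

\bibitem[AM13]{am13}
A.~Abbondandolo and R.~Matveyev, \emph{How large is the shadow of a symplectic ball?}, J. Topol. Anal. \textbf{5} (2013), 87--119.

\bibitem[DGP19]{dgp19}
N.~C. Dias, M.~A. de Gosson, and J.~N. Prata, \emph{On orthogonal projections of symplectic balls}, {\tt arXiv:1911.03763}, 2019.

\bibitem[Fed69]{fed69}
H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[Gro85]{gro85}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Gut08]{gut08}
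L.~Guth, \emph{Symplectic embeddings of polydisks}, Invent. Math. \textbf{172} (2008), 477--489.

\bibitem[Hin14]{hin15}
R.~Hind, \emph{Some optimal embeddings of symplectic ellipsoids}, {\tt arXiv:1409.5110}, 2014.

\bibitem[LM95]{lm95}
F.~Lalonde and D.~McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. \textbf{141} (1995), 349--371.

\bibitem[PV12]{pv15}
\'A.~Pelayo and S.~V\~u Ng\d{o}c, \emph{The Hofer question on intermediate symplectic capacities}, {\tt arXiv:1210.1537}, 2012.

\bibitem[Sch03]{sch03}
F.~Schlenk, \emph{On a question of Dusa McDuff}, Int. Math. Res. Not. (2003), no.~2, 77--107.

\end{thebibliography}

\end{document}
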